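\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\topic}[1]{\par\medskip\textbf{#1}\par\nopagebreak}

\begin{document}

\begin{center}
{\bf\Large Commuting squares have countably many standard invariants}\\[7pt]
{\bf Ocneanu finiteness at infinite depth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\topic{Abstract}

Let $\mathcal C$ be a \emph{Markov cell}, that is, a non-degenerate commuting square of finite-dimensional C$^*$-algebras with connected inclusion graphs and a Markov trace. It gives a hyperfinite subfactor, often of infinite depth. Such cells can occur in continuous families, as happens for complex Hadamard matrices.

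We prove that only \emph{countably many standard invariants} arise from Markov cells. Nicoar\u a and Popa recently proved this for the weighted principal graphs. We also show that cells of bounded size with a given principal graph have only \emph{finitely many} standard invariants. So, for these subfactors, Ocneanu's finiteness theorem holds without any assumption on the depth.

Along a real analytic curve of cells, the standard invariant is constant outside a countable set, and this generic invariant embeds in all the exceptional ones. We give applications to Hadamard subfactors and to amenable subfactors.

\setcounter{section}{-1}
\section{Introduction}

Consider unital inclusions of finite-dimensional C$^*$-algebras
\begin{equation}\label{cell}
\begin{matrix}
A_1&\subset&B_1\\
\cup&&\cup\\
A_0&\subset&B_0
\end{matrix}
\end{equation}
with a faithful tracial state on $B_1$. This is a \emph{non-degenerate commuting square} if the trace preserving conditional expectations satisfy $E_{A_1}E_{B_0}=E_{A_0}$ and if $\spn A_1B_0=B_1$. As in \cite{NP}, we call it a \emph{Markov cell} if moreover the four inclusions are Markov with connected graphs, and the horizontal ones have index larger than one. The graph $\Lambda$ of $A_0\subset A_1$ is the \emph{root graph}. We call $\dim B_1$ the \emph{size} of the cell.

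Iterating the basic construction along the rows gives an extremal inclusion $N\subset M$ of hyperfinite II$_1$ factors of index $\|\Lambda\|^2$. Write $M_{-1}=N\subset M_0=M\subset M_1\subset\cdots$ for its Jones tower. The \emph{standard invariant} is the planar $^*$-algebra $P$ with spaces
\[
P_{k,+}=N'\cap M_{k-1}\qquad\text{and}\qquad P_{k,-}=M'\cap M_k.
\]
We denote by $P^{[n]}$ the planar subalgebra generated by the spaces with $k\le n$.

There are continuum many cells, even of a fixed size. The problem treated here is whether the standard invariant can also vary in a continuum. It cannot. We obtain the following results.

\begin{itemize}
\item[A.] Only countably many standard invariants arise from Markov cells (Theorem \ref{countable}).
\item[B.] Cells of bounded size with a given principal graph have only finitely many standard invariants (Theorem \ref{finite}).
\item[C.] For a given root graph and a given $n$, there are only finitely many planar algebras $P^{[n]}$. For cells of bounded size, their number grows at most exponentially in $n$ (Theorem \ref{count}).
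\end{itemize}

All counting is up to isomorphism. Neither finite depth, nor amenability, nor irreducibility is assumed.

\topic{The example of Hadamard matrices}

Let $U\in M_h(\C)$ be a unitary whose entries all have modulus $h^{-1/2}$, with $h\ge2$. Then $\sqrt h\,U$ is a complex Hadamard matrix. If $D$ is the diagonal algebra, we get a Markov cell with
\begin{equation}\label{spin}
A_0=\C,\qquad A_1=UDU^*,\qquad B_0=D,\qquad B_1=M_h(\C).
\end{equation}
For $h=4$ there is already a one-parameter family of inequivalent matrices. The depth is finite when the parameter is a root of unity and infinite otherwise, see \cite{Bu}. So the standard invariant does change in a family, even on a dense set of parameters. Our results say that it can only change through jumps in the dimensions of the relative commutants. We return to these cells in Section \ref{examples}.

\topic{Relation with the work of Nicoar\u a and Popa}

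The closest earlier result is Theorem 1.1 of \cite{NP}. It says that Markov cells give only countably many pairs of \emph{weighted principal graphs}, and only finitely many truncations of such pairs at a given index and level.

At infinite depth, this does not give countability of the standard invariants. A single weighted pair can belong to continuum many standard invariants, even when one of them comes from a Markov cell (see Proposition \ref{diagonal}). The countability proof in \cite{NP} compares two cells through a field automorphism of $\C$. This yields semilinear isomorphisms of the relative commutants, which is enough for the graphs. For the standard invariant one needs linear isomorphisms that respect the involution and every planar operation.

At finite depth, a principal graph belongs to only finitely many standard invariants by Ocneanu rigidity, see \cite{ENO}. The corresponding result for semisimple and cosemisimple Hopf algebras is due to \c Stefan \cite{St}. Finiteness results for the cells themselves are found in \cite{HN} and \cite{BN}. The usual proof of Ocneanu rigidity averages over the finitely many simple objects, and this is not possible at infinite depth. What we use instead is a state on the functions on the vertices of the \emph{root graph}, which is always finite.

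The use of noetherianity and of semialgebraic decompositions of the space of cells follows \cite{NP} and \cite{BN}. The transport of a moving subspace is the classical construction of Kato \cite{K}. The main point of the proof is that this transport respects all planar operations.

\topic{Content of the paper}

In \emph{Section} \ref{transport} we work inside the planar algebra of a finite graph. We show that the members of a differentiable family of planar subalgebras are mutually isomorphic.

In \emph{Section} \ref{cells} we describe the relative commutants of a cell as kernels of matrices that depend polynomially on the cell. We study analytic families and then prove the three results above.

In \emph{Section} \ref{examples} we consider Hadamard subfactors, amenable subfactors and diagonal subfactors. \emph{Section} \ref{conclusion} contains some remaining questions.

\topic{Conventions and notations}

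Planar algebras are shaded, unital and defined over $\C$. A \emph{colour} is a pair $\kappa=(k,\pm)$ with $k\ge0$, and its \emph{degree} is $|\kappa|=k$. A disc of this colour has $2k$ marked points. We write $Z_T$ for the multilinear map of a tangle $T$. We say that $T$ has \emph{degree at most $n$} if its output disc and all its input discs do. There is no restriction on the number of input discs. A tangle is \emph{closed} if its output disc has degree $0$.

Planar subalgebras are self-adjoint. Isomorphisms are linear and preserve the colours, the involution and all tangles. In particular, they preserve the inclusions, the traces and the Jones projections of a standard invariant. Principal graphs are rooted.

We need four facts from real algebraic geometry.

\begin{itemize}
\item[(S1)] The common zero set of a family of polynomials on $\mathbb R^r$ is the common zero set of a finite subfamily. This is Hilbert's basis theorem.
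\item[(S2)] A semialgebraic set has finitely many connected components, and they are semialgebraic. Two points of a component are joined within it by a piecewise $C^1$ path. See Sections 2.4 and 2.5 of \cite{BCR}. The semialgebraic path found there becomes $C^1$ on each of finitely many closed subintervals after a change of parameter, by Puiseux's theorem.
\item[(S3)] A semialgebraic set is a finite disjoint union of connected real analytic submanifolds. See Proposition 2.9.10 in \cite{BCR}.
\item[(S4)] Take $s\ge1$ polynomials of degree at most $D\ge1$ on $\mathbb R^r$. The sets obtained by prescribing the sign ($-$, $0$ or $+$) of each of them have at most $(csD)^r$ connected components in total. Here $c$ depends only on $r$. See \cite{PR}.
\end{itemize}

\topic{Basic references}

For commuting squares and Ocneanu compactness we use \cite{JS}. Planar algebras are developed in \cite{J1}, and the planar algebra of a graph in \cite{J2} and \cite{JP}. For amenable subfactors, see \cite{P1} and \cite{P2}.

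\section{Transport of planar subalgebras}\label{transport}

Throughout this section, $\Lambda$ is a finite connected bipartite graph with at least one edge. Multiple edges are allowed. Let $\delta=\|\Lambda\|$, and let $(w_v)$ be a positive eigenvector of the adjacency matrix for the eigenvalue $\delta$.

The sums of $w_v^2$ over the even vertices and over the odd vertices are equal. Indeed, both are $\delta^{-1}$ times the sum of $w_vw_u$ over the edges $vu$. We normalize these two sums to be $1$.

\topic{The graph planar algebra and its spherical state}

Let $G$ be the planar $^*$-algebra of $\Lambda$ with these weights \cite{J2}. As a $^*$-algebra,
\[
G_{k,\pm}=\bigoplus_{v,u}\operatorname{End}(H^k_{vu}),
\]
where $H^k_{vu}$ has the paths of length $k$ from $v$ to $u$ as an orthonormal basis. The vertex $v$ is even for the sign $+$ and odd for the sign $-$. In particular, $G_{0,+}$ and $G_{0,-}$ consist of the functions on the even and on the odd vertices. So the value of a closed tangle is a function, and not a scalar.

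Closing all strings of $x\in G_{k,\pm}$ on the right, or on the left, gives the functions
\begin{equation}\label{closures}
\tr(x)(v)=\sum_u\frac{w_u}{w_v}\Tr(x_{vu})
\qquad\text{and}\qquad
\tr_\ell(x)(u)=\sum_v\frac{w_v}{w_u}\Tr(x_{vu}).
\end{equation}

\begin{definition}
For $f\in G_{0,\pm}$ we put $\varphi(f)=\sum_v w_v^2f(v)$. For $x,y\in G_\kappa$ we put
\[
\langle x,y\rangle=\varphi(\tr(y^*x))=\sum_{v,u}w_vw_u\Tr(y_{vu}^*x_{vu}).
\]
\end{definition}

This makes each $G_\kappa$ into a finite-dimensional Hilbert space on which the involution is anti-unitary. Orthogonality will always refer to this inner product.

The following property is due to Jones \cite{J2}. We include the argument because everything else depends on it.

\begin{proposition}\label{spherical}
For a closed tangle $T$, the number $\varphi(Z_T(x_1,\dots,x_r))$ depends only on the isotopy class of the labelled tangle on the sphere.
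\end{proposition}

\begin{proof}
Planar isotopies do not change $Z_T$. So it is enough to consider the move in which one string passes through the point at infinity. Cut the string at that place. What remains is a labelled tangle with an output of degree $1$. Call its value $x$. The pictures before and after the move are the two closures of $x$. By \eqref{closures},
\[
\varphi(\tr(x))=\sum_{v,u}w_vw_u\Tr(x_{vu})=\varphi(\tr_\ell(x)).\qedhere
\]
\end{proof}

We will need to treat planar subalgebras and their truncations at the same time.

\begin{definition}
Let $n\in\{0,1,2,\dots\}\cup\{\infty\}$. An \emph{$n$-system} is a family $P$ of self-adjoint subspaces $P_\kappa\subset G_\kappa$, for $|\kappa|\le n$, that is closed under all tangles of degree at most $n$. We write $\langle P\rangle$ for the planar subalgebra that it generates.
\end{definition}

Tangles without inputs are included, so each $P_\kappa$ contains the identity. An $\infty$-system is simply a planar subalgebra. In general, $\langle P\rangle$ is spanned by the values of tangles with inputs in $P$ and an output of arbitrary colour. It agrees with $P$ in the degrees up to $n$.

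\begin{proposition}\label{orthogonal}
Let $P$ be an $n$-system and $T$ a tangle of degree at most $n$. Label one input disc with an element $a$ orthogonal to $P$, and all the other input discs with elements of $P$. Then the value of the labelled tangle is orthogonal to $P$.
\end{proposition}

\begin{proof}
Let $z$ be this value and take $y\in P$ of the same colour. The number $\langle z,y\rangle$ is obtained by applying $\varphi$ to a closed labelled tangle. One label is $a$. All the others, including $y^*$, belong to $P$.

Regard this tangle as drawn on the sphere, and draw a circle closely around the disc labelled $a$. The other side of this circle is again a disc. It contains a tangle of degree at most $n$ with all its labels in $P$. Give its boundary the distinguished interval that corresponds to the one of $a$. Then its value $b$ belongs to $P$ and has the same colour as $a$. On the sphere, the whole picture is the closure of the product $ba$. By Proposition \ref{spherical},
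\[
\langle z,y\rangle=\varphi(\tr(ba))=\langle a,b^*\rangle=0.\qedhere
\]
\end{proof}

\topic{Parallel sections}

Let $I$ be an interval. Consider subspaces $V^t$, for $t\in I$, of a finite-dimensional Hilbert space. We call the family $C^1$ if the orthogonal projection $E(t)$ onto $V^t$ is a $C^1$ function of $t$.

\begin{definition}
A \emph{parallel section} is a $C^1$ function $x$ on $I$ such that $x(t)\in V^t$ and $x'(t)\perp V^t$ for all $t$.
\end{definition}

The next lemma is Kato's construction \cite{K}.

\begin{lemma}\label{kato}
Assume that the family is $C^1$. The inner product of two parallel sections is constant. For $s\in I$, every vector in $V^s$ is the value at $s$ of a unique parallel section. Hence $x(s)\mapsto x(t)$ is a unitary from $V^s$ onto $V^t$.
\end{lemma}

\begin{proof}
i) If $x$ and $y$ are parallel, then $\langle x,y\rangle'=\langle x',y\rangle+\langle x,y'\rangle=0$. Applied to the difference of two parallel sections, this also gives uniqueness.

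ii) Differentiating $E^2=E$ gives $E'=E'E+EE'$, and therefore $EE'E=0$. Put $K=E'E-EE'$. Then
\[
K^*=-K,\qquad KE-EK=E',\qquad EKE=0.
\]
Let $W$ solve $W'=KW$ with $W(s)=1$. It is unitary, and
\[
(W^*EW)'=W^*(E'-KE+EK)W=0.
\]
So $W(t)$ maps $V^s$ onto $V^t$. For $x_0\in V^s$, the section $x=Wx_0$ satisfies $Ex'=EKEx=0$. It is therefore parallel.
\end{proof}

We call this unitary the \emph{transport} from $s$ to $t$. For a family of $n$-systems it is defined separately for each colour. Proposition \ref{orthogonal} is what relates the different colours.

\begin{theorem}\label{iso}
Let $(P^t)_{t\in I}$ be a family of $n$-systems that is $C^1$ in each colour. The transport from $s$ to $t$ commutes with the involution and with all tangles of degree at most $n$. It extends to an isomorphism of $\langle P^s\rangle$ onto $\langle P^t\rangle$.
\end{theorem}

\begin{proof}
i) The involution is anti-unitary and preserves $P^t_\kappa$. So it also preserves the orthogonal complement. It follows that $x^*$ is parallel whenever $x$ is.

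ii) Let $T$ have degree at most $n$, and let $x_1,\dots,x_r$ be parallel sections with the colours of its inputs. Put $z=Z_T(x_1,\dots,x_r)$. Then $z(t)\in P^t$. The map $Z_T$ is multilinear and does not depend on $t$, so that
\[
z'=\sum_{i=1}^r Z_T(x_1,\dots,x_i',\dots,x_r).
\]
By Proposition \ref{orthogonal}, each term is orthogonal to $P^t$. Hence $z$ is parallel. If $T$ has no inputs, then $z$ is constant and again parallel. This proves the first statement, and it completes the proof when $n=\infty$.

iii) Now let $T$ and $S$ be tangles with inputs of degree at most $n$ and with the same output colour, of any degree. For parallel sections $x_i$ and $y_j$ we have
\[
\big\langle Z_T(x_1,\dots,x_r),Z_S(y_1,\dots,y_q)\big\rangle=\varphi(z)=\langle z,1\rangle,
\]
where $z$ is the value of a closed tangle with labels $x_i$ and $y_j^*$. This closed tangle has degree at most $n$. By i) and ii), $z$ is parallel. So is the constant section $1$. The inner product above is therefore independent of $t$.

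Consequently,
\[
Z_T(x_1(s),\dots,x_r(s))\longmapsto Z_T(x_1(t),\dots,x_r(t))
\]
extends to a well-defined linear isometry of $\langle P^s\rangle$ onto $\langle P^t\rangle$ in every colour. It respects all tangles, because a composition of tangles is a tangle. It respects the involution by i), because the adjoint of a labelled tangle is the reflected tangle with the adjoint labels.
\end{proof}

\topic{Subalgebras generated in a given degree}

\begin{theorem}\label{graphfinite}
Let $n$ be finite. Up to isomorphism, $G$ has only finitely many planar subalgebras that are generated by elements of degree at most $n$.
\end{theorem}

\begin{proof}
Such a subalgebra is $\langle P\rangle$ for an $n$-system $P$. Describe $P$ by the orthogonal projections $E_\kappa$ onto its spaces. A tuple of operators $(E_\kappa)_{|\kappa|\le n}$ arises in this way precisely when
\[
E_\kappa=E_\kappa^*=E_\kappa^2,\qquad
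E_\kappa(a^*)=E_\kappa(a)^*,\qquad
(1-E_{\kappa_0})Z_T(E_{\kappa_1}a_1,\dots,E_{\kappa_r}a_r)=0.
\]
Here $T$ runs over the tangles of degree at most $n$, with output colour $\kappa_0$ and input colours $\kappa_i$, and the elements $a$ and $a_i$ are arbitrary.

These are real polynomial equations on a finite-dimensional space. By (S1) they define an algebraic set. By (S2) this set has finitely many components, and any two points of a component are joined by a piecewise $C^1$ path. Apply Theorem \ref{iso} to each piece. We find that the isomorphism class of $\langle P\rangle$ is constant on each component.
\end{proof}

\begin{remark}\label{continuum}
It does not follow that $G$ has only countably many planar subalgebras up to isomorphism, and this is in fact false. Infinite intersections of standard invariants of cells, taken inside one graph planar algebra, can have continuum many principal graphs, see Section 7 of \cite{N}. In the next section we must therefore also use that a cell is described by finitely many parameters.
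\end{remark}

\section{Finiteness and countability}\label{cells}

We now turn to a Markov cell \eqref{cell}. Iterate the basic construction along the two \emph{columns}. This gives towers $(A_k)$ and $(B_k)$, with $A_k\subset B_k$ and with common Jones projections.

\topic{The planar algebra of a Markov cell}

By Theorem 3.28 of \cite{JP}, the planar algebra $G$ of the root graph can be identified with the canonical planar algebra of $A_0\subset A_1$. Its spaces are
\[
G_{k,+}=A_0'\cap A_k\qquad\text{and}\qquad G_{k,-}=A_1'\cap A_{k+1}.
\]
We use the following known description of the standard invariant.

\begin{proposition}\label{embedding}
The standard invariant $P$ of the cell is the planar subalgebra of $G$ given by
\begin{equation}\label{compact}
P_{k,+}=B_0'\cap A_k\qquad\text{and}\qquad P_{k,-}=B_1'\cap A_{k+1}.
\end{equation}
\end{proposition}

The formulas \eqref{compact} are Ocneanu's compactness theorem, see Section 5.7 of \cite{JS} or formula (2.1) in \cite{NP}. The embedding into a graph planar algebra is due to Montgomery and to Bisch and C\'aceres. See the introduction of \cite{L} and Section 2.1 of \cite{N}.

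Let us recall why the two planar structures agree. By Theorem 2.50 of \cite{JP}, both are determined by the products, the inclusions, the Jones projections and the two caps. The first three agree because $A_k\subset M_{k-1}$ with the same Jones projections. The right cap is $\delta$ times the conditional expectation, and $E_{M_{k-2}}$ restricts to $E_{A_{k-1}}$ on $A_k$. The left cap is $x\mapsto\delta^{-1}\sum_b bxb^*$ for a Pimsner--Popa basis $\{b\}$. By non-degeneracy, such a basis of $A_1$ over $A_0$ is also one of $M$ over $N$.

\topic{The space of cells of a given type}

The \emph{type} of a cell consists of the two vertical inclusions with their traces, taken up to isomorphism, together with the two horizontal inclusion matrices. A connected inclusion has a unique Markov trace. Hence there are finitely many types of bounded size, and countably many in total.

Fix a type that occurs. Fix models for $A_0\subset A_1$ and $B_0\subset B_1$, for their towers and for $G$. Denote the Jones projections in the two towers by $e_k\in A_{k+1}$ and $f_k\in B_{k+1}$.

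A cell of this type is then given by a unital trace preserving $^*$-homomorphism $\alpha:A_1\to B_1$ that has the prescribed inclusion matrices and satisfies
\[
E_{B_0}\circ\alpha=\alpha\circ E_{A_0}\qquad\text{and}\qquad\spn\alpha(A_1)B_0=B_1.
\]
Conversely, every such $\alpha$ gives a Markov cell, since connectedness and the Markov property depend only on the type. The requirements on $\alpha$ are polynomial equations and rank conditions. So these maps form a semialgebraic subset $X$ of the space $\operatorname{Hom}(A_1,B_1)$ of all linear maps, regarded as a real vector space.

For $\alpha\in X$ we write $P^\alpha\subset G$ for the standard invariant. Note that $G$ does not depend on $\alpha$.

\begin{proposition}\label{polynomial}
For every colour $\kappa$ there is a real polynomial map $\Delta_\kappa$ of degree at most $2^{|\kappa|+1}$, from $\operatorname{Hom}(A_1,B_1)$ to the positive operators on $G_\kappa$, such that
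\[
P_\kappa^\alpha=\ker\Delta_\kappa(\alpha)\qquad\text{for all }\alpha\in X.
\]
\end{proposition}

\begin{proof}
Put $\alpha_1=\alpha$ and $\alpha_0=\alpha|_{A_0}$. For $\alpha\in X$ and $k\ge1$, the embeddings $\alpha_k:A_k\to B_k$ satisfy
\[
\alpha_{k+1}(ae_kb)=\alpha_k(a)f_k\alpha_k(b)\qquad(a,b\in A_k).
\]
We have $A_{k+1}=\spn A_ke_kA_k$. Choose once and for all a basis of $A_{k+1}$ consisting of elements $ae_kb$. On this basis, the formula above defines $\alpha_{k+1}$ recursively for every linear map $\alpha$. It is a polynomial in $\alpha$ of degree at most $2^k$.

For $\kappa=(k,+)$ and $a\in G_\kappa$, let $L_\kappa(\alpha)a$ be the tuple of commutators $[\alpha_k(a),b]$, where $b$ runs over a fixed basis of $B_0$. For $\kappa=(k,-)$, use $\alpha_{k+1}$ and a basis of $B_1$. By \eqref{compact}, the kernel of $L_\kappa(\alpha)$ is $P^\alpha_\kappa$ when $\alpha\in X$. Fix an inner product on the target space and put $\Delta_\kappa=L_\kappa^*L_\kappa$.
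\end{proof}

Define real polynomials $c_{\kappa,j}$ by
\[
\det(\lambda+\Delta_\kappa(\alpha))=\sum_j c_{\kappa,j}(\alpha)\lambda^j.
\]
A positive operator is diagonalizable. So for $\alpha\in X$ we have
\begin{equation}\label{dimension}
\dim P^\alpha_\kappa=\min\{j\mid c_{\kappa,j}(\alpha)\ne0\}.
\end{equation}

\topic{Analytic families}

Theorem \ref{iso} does not apply directly to a curve in $X$, because the dimensions may jump on a dense set of parameters. The following elementary lemma lets us pass through these jumps.

\begin{lemma}\label{kernel}
Let $\Delta(t)$, for $t$ in an interval $I$, be positive operators on a finite-dimensional Hilbert space. Let $d$ be the minimum of $\dim\ker\Delta(t)$.

i) If $\Delta$ is $C^1$ and all kernels have dimension $d$, then the kernels form a $C^1$ family.

ii) If $I$ is open and $\Delta$ is real analytic, there is a real analytic family of orthogonal projections $E(t)$ of rank $d$ with $\Delta(t)E(t)=0$. Outside a discrete subset of $I$, the range of $E(t)$ is all of $\ker\Delta(t)$.
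\end{lemma}

\begin{proof}
Write $\det(\lambda+\Delta(t))=\lambda^dq_t(\lambda)$, where $q_t$ is a polynomial. The kernel has dimension $d$ exactly when $q_t(0)\ne0$. In that case $q_t(-\mu)=0$ for every non-zero eigenvalue $\mu$ of $\Delta(t)$. So the projection onto the kernel is
\begin{equation}\label{projection}
E(t)=\frac{q_t(-\Delta(t))}{q_t(0)}.
\end{equation}
This proves i).

In case ii), the denominator is analytic and not identically zero, so that its zeros form a discrete set. The entries of \eqref{projection} are quotients of analytic functions. They are bounded because $E(t)$ is a projection. Their singularities are therefore removable. The required properties at the remaining points follow by continuity.
\end{proof}

\begin{theorem}\label{analytic}
Let $\Omega$ be a connected real analytic manifold and $t\mapsto\alpha(t)$ a real analytic map on $\Omega$ with values in $X$. Write $P^t=P^{\alpha(t)}$ and put
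\[
d_\kappa=\min_{t\in\Omega}\dim P^t_\kappa,
\qquad
\Omega_0=\{t\in\Omega\mid\dim P^t_\kappa=d_\kappa\text{ for all }\kappa\}.
\]

i) The complement of $\Omega_0$ is a countable union of proper analytic subsets. If $\Omega$ is an interval, it is countable.

ii) The standard invariants $P^s$ with $s\in\Omega_0$ are mutually isomorphic.

iii) For $s\in\Omega_0$ and any $t\in\Omega$, the planar algebra $P^s$ is isomorphic to a planar subalgebra of $P^t$.
\end{theorem}

\begin{proof}
By \eqref{dimension}, the complement of $\Omega_0$ is the union of the zero sets of the analytic functions $c_{\kappa,d_\kappa}\circ\alpha$. None of these functions is identically zero. This gives i). By Baire's theorem, $\Omega_0$ is dense.

Take a coordinate ball in $\Omega$ and two points $s,t$ in it, with $s\in\Omega_0$. Let $\gamma:I\to\Omega$ be an open line segment in the ball through $s$ and $t$. Because the segment contains $s$, the minimum of $\dim P^{\gamma(r)}_\kappa$ over $r\in I$ is $d_\kappa$. Lemma \ref{kernel} gives analytic projections $E_\kappa(r)$ onto subspaces
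\[
Q^r_\kappa\subset P^{\gamma(r)}_\kappa\qquad\text{with}\qquad\dim Q^r_\kappa=d_\kappa.
\]

For all $r$ outside a countable set we have $Q^r=P^{\gamma(r)}$ in every colour. For these $r$, the projections satisfy
\[
E_\kappa(r)(a^*)=(E_\kappa(r)a)^*,\qquad
(1-E_{\kappa_0}(r))Z_T(E_{\kappa_1}(r)a_1,\dots,E_{\kappa_q}(r)a_q)=0
\]
for all tangles $T$ and all elements $a,a_i$. By continuity, each of these equations holds for every $r\in I$. So $(Q^r)$ is an analytic family of planar subalgebras on the whole interval.

By Theorem \ref{iso}, all $Q^r$ are isomorphic. Moreover, $Q^r=P^{\gamma(r)}$ whenever $\gamma(r)\in\Omega_0$, since the dimensions are then equal. We conclude that $P^s$ embeds in $P^t$, and that $P^s\cong P^t$ if also $t\in\Omega_0$.

Finally, any two points of $\Omega$ are linked by a finite chain of overlapping coordinate balls, and each overlap meets $\Omega_0$. This gives ii) and iii).
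\end{proof}

\topic{The main theorems}

We call $\kappa\mapsto\dim P_\kappa$ the \emph{dimension function} of a cell. It is determined by the principal graph. Indeed, $\dim P_{k,+}$ is the number of closed walks of length $2k$ at the root. Further, $\dim P_{k,-}=\dim P_{k,+}$ by rotation when $k\ge1$, and both are $1$ when $k=0$.

For a function $d$ from the colours to the non-negative integers, put
\[
Y_d=\{\alpha\in X\mid\dim P^\alpha_\kappa\ge d_\kappa\text{ for all }\kappa\}.
\]
This involves infinitely many conditions, but finitely many of them suffice.

\begin{lemma}\label{noether}
Every $Y_d$ is semialgebraic. As $d$ varies, only countably many different sets $Y_d$ occur.
\end{lemma}

\begin{proof}
By \eqref{dimension}, $Y_d$ is the intersection of $X$ with the common zero set of the polynomials $c_{\kappa,j}$ with $j<d_\kappa$. By (S1), a finite subfamily has the same zero set. So $Y_d$ is semialgebraic, and it is determined by a finite subset of the countable family of all $c_{\kappa,j}$.
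\end{proof}

\begin{theorem}\label{finite}
Markov cells of bounded size with a given dimension function have only finitely many standard invariants up to isomorphism. In particular, this holds for cells of bounded size with a given principal graph.
\end{theorem}

\begin{proof}
There are finitely many types of bounded size, so we may fix the type. Let $d$ be the given dimension function. By Lemma \ref{noether} and (S3), we can write
\[
Y_d=\Omega^1\cup\dots\cup\Omega^q
\]
with connected real analytic submanifolds $\Omega^i$. Every cell in $X$ with dimension function $d$ lies in one of them.

Suppose that two such cells $\alpha$ and $\beta$ lie in the same $\Omega^i$. Throughout $\Omega^i$ we have $\dim P_\kappa\ge d_\kappa$, with equality at $\alpha$ and $\beta$. So all the dimensions take their minimal value on $\Omega^i$ at these two points. By Theorem \ref{analytic} we get $P^\alpha\cong P^\beta$. Hence at most $q$ standard invariants occur.
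\end{proof}

\begin{theorem}\label{countable}
Up to isomorphism, only countably many standard invariants arise from Markov cells.
\end{theorem}

\begin{proof}
There are countably many types, so we may again fix one. If $d$ is the dimension function of some cell in $X$, then this cell belongs to $Y_d$, and therefore
\[
d_\kappa=\min_{\alpha\in Y_d}\dim P^\alpha_\kappa
\]
for all $\kappa$. So $d$ is determined by the set $Y_d$. By Lemma \ref{noether}, only countably many dimension functions occur. By Theorem \ref{finite}, each of them belongs to finitely many standard invariants of cells in $X$.
\end{proof}

The countability of the dimension functions also follows from Theorem 1.1 of \cite{NP}. It is Theorem \ref{finite} that takes us from there to the standard invariants.

\topic{Counting in a given degree}

\begin{lemma}\label{stratum}
Let $n$ be finite and let $S\subset X$ be a connected semialgebraic set on which $\dim P_\kappa$ is constant for all $|\kappa|\le n$. Then $(P^\alpha)^{[n]}\cong(P^\beta)^{[n]}$ for $\alpha,\beta\in S$, by an isomorphism that is unitary in every colour.
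\end{lemma}

\begin{proof}
Join $\alpha$ and $\beta$ by a piecewise $C^1$ path in $S$. On each piece, the spaces of degree at most $n$ form a $C^1$ family of $n$-systems by Lemma \ref{kernel}. Now apply Theorem \ref{iso}.
\end{proof}

\begin{theorem}\label{count}
i) For a given root graph and a given $n$, only finitely many planar algebras $P^{[n]}$ arise from Markov cells, whatever their size.

ii) For every $m$ there is a constant $C$ such that, for all $n\ge1$, at most $C^n$ planar algebras $P^{[n]}$ arise from cells of size at most $m$.
\end{theorem}

\begin{proof}
i) This follows from Proposition \ref{embedding} and Theorem \ref{graphfinite}.

ii) We may fix the type. Consider the finitely many polynomials that define $X$, together with the $c_{\kappa,j}$ for $|\kappa|\le n$ and $j\le\dim G_\kappa$. The degree of $c_{\kappa,j}$ is at most $2^{|\kappa|+1}\dim G_\kappa$. Also, $\dim G_\kappa$ counts closed walks of length $2|\kappa|$ in a fixed finite graph. So the number of these polynomials and their degrees are bounded by $C_1^n$, for some constant $C_1$.

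The number $r$ of real variables does not depend on $n$. By (S4), the sets given by sign conditions have at most $(cC_1^{2n})^r$ components in total. The set $X$ is a union of such components. On each of them, the dimensions in the degrees up to $n$ are constant by \eqref{dimension}. Lemma \ref{stratum} completes the proof.
\end{proof}

The same lemma shows that analyticity is not needed when the dimensions do not jump.

\begin{proposition}\label{connected}
If the dimension function is constant on a connected subset of $X$, then so is the isomorphism class of the standard invariant.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ belong to the subset. For every $n$, they lie in the same component of the semialgebraic set obtained by prescribing the dimensions up to degree $n$. Lemma \ref{stratum} gives unitaries $W^{(n)}_\kappa:P^\alpha_\kappa\to P^\beta_\kappa$, for $|\kappa|\le n$, that respect the involution and the tangles of degree at most $n$.

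By compactness and a diagonal argument, there is a subsequence along which $W^{(n)}_\kappa$ converges for every $\kappa$. Any given tangle has degree at most $n$ for large $n$. So the limits form an isomorphism of $P^\alpha$ onto $P^\beta$.
\end{proof}

\section{Special cases and examples}\label{examples}

\topic{Hadamard subfactors}

The cells \eqref{spin} of a given order $h$ all have the same type. We can take $A_1=D$ and $\alpha(a)=UaU^*$, and then $\alpha$ depends polynomially on the real and imaginary parts of $U$. Here the bound on the size is automatic.

\begin{theorem}
i) Complex Hadamard matrices of a given order, with a given principal graph, have only finitely many standard invariants.

ii) Complex Hadamard matrices of all orders have only countably many standard invariants.

iii) In a real analytic family of complex Hadamard matrices over an interval, all but countably many members have the same standard invariant. It embeds in the standard invariant of every member.
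\end{theorem}

\begin{proof}
These are Theorems \ref{finite}, \ref{countable} and \ref{analytic} for the cells \eqref{spin}.
\end{proof}

The last statement applies, for instance, to Petrescu's family of order $7$, whose subfactors are studied in \cite{BN2}. No relative commutant has to be computed. The family of order $4$ from the introduction shows that the exceptional set can be dense.

\topic{Amenable subfactors}

An extremal hyperfinite subfactor is \emph{amenable} if the square of the norm of its principal graph equals the index. By Popa's classification theorem, such a subfactor is determined up to isomorphism by its standard invariant. See \cite{P1} and Section 4 of \cite{P2}. Together with Theorems \ref{finite} and \ref{countable}, this gives a statement about the subfactors themselves.

\begin{proposition}
Only countably many amenable subfactors arise from Markov cells. Only finitely many of them have a given principal graph and come from cells of bounded size.
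\end{proposition}

\topic{Diagonal subfactors with a cocycle}

Our last example shows that Theorem \ref{countable} gives an obstruction that cannot be seen in the weighted graphs.

\begin{proposition}\label{diagonal}
There is a family of amenable hyperfinite subfactors of index $16$, indexed by $\omega\in\T$, with the following properties. They all have the same pair of weighted principal graphs. The member with $\omega=1$ comes from a Markov cell. For all but countably many $\omega$, the standard invariant does not come from any Markov cell.
\end{proposition}

\begin{proof}
i) Let $R$ be the hyperfinite II$_1$ factor. Every class $\omega\in H^3(\Z^3,\T)\cong\T$ is the obstruction of an injective homomorphism from $\Z^3$ to $\operatorname{Out}(R)$, see \cite{Su}. Lift the three generators to automorphisms $\theta_1,\theta_2,\theta_3$ and put $\theta_0=\mathrm{id}$. Consider the diagonal subfactor
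\[
\Big\{\sum_{j=0}^3 e_{jj}\otimes\theta_j(x)\;\Big|\;x\in R\Big\}\subset M_4(\C)\otimes R.
\]
These subfactors are described in Section 5.1.5 of \cite{P1} and in \cite{BDG}. The principal graphs depend only on the group and its generators, and all weights are $1$. The subfactor is amenable because $\Z^3$ is. Its even bimodules form the category of $\Z^3$-graded vector spaces with the associator given by the obstruction.

ii) This category is determined by the standard invariant. An automorphism of $\Z^3$ acts on $H^3(\Z^3,\T)$ through its determinant. So the standard invariant determines the set $\{\omega,\omega^{-1}\}$. By Theorem \ref{countable}, it comes from a Markov cell for at most countably many $\omega$.

iii) For $\omega=1$ we use the construction in Section 2.1 of \cite{NP}, with three parameters instead of one. Take multiplicatively independent $z_1,z_2,z_3\in\T$, let $z_0=1$ and put $U_j=\operatorname{diag}(1,z_j)$. Consider the cell with $A_0=\C$, $A_1=M_4(\C)\otimes1$, $B_1=M_4(\C)\otimes M_2(\C)$ and
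\[
B_0=\Big\{\sum_{j=0}^3 e_{jj}\otimes U_jyU_j^*\;\Big|\;y\in M_2(\C)\Big\}.
\]
It gives the diagonal subfactor of the infinite product automorphisms
\[
\theta_j=\operatorname{Ad}U_j\otimes\operatorname{Ad}\overline{U_j}\otimes\operatorname{Ad}U_j\otimes\cdots.
\]
They define an action of $\Z^3$. It is outer, because every non-zero element multiplies the central sequence of off-diagonal matrix units on the odd tensor factors by a fixed scalar different from $1$. The obstruction of an action is trivial.
\end{proof}

\section{Conclusion and further research}\label{conclusion}

We have shown that the standard invariant of a Markov cell has no continuous parameters. Two different finiteness properties were used. The root graph is finite, which gives the spherical state and hence the transport. The space of cells of a given type is finite-dimensional, which controls all degrees at once. Remark \ref{continuum} shows that the first property alone does not give countability.

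Our results concern standard invariants. Outside the amenable case, they do not decide whether the subfactors in a family are isomorphic.

The number of standard invariants in Theorem \ref{finite} depends on the principal graph through Hilbert's basis theorem, and we have no effective bound for it. We do not know whether it is bounded in terms of the size alone. We also do not know whether the exponential growth allowed by Theorem \ref{count} actually occurs.

Finally, a countable class invites an explicit description. It would be interesting to characterize the standard invariants of Markov cells among the subfactor planar algebras that embed in the planar algebra of a finite graph.

\end{document}
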